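\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{const}[prop]{Construction}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gbar}{\overline{\mathbf{G}}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
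\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fred}{\mathcal{F}_{\mathrm{red}}}
\newcommand{\Mod}{\mathcal{M}_{Q,d}^{\theta-ss}}
\newcommand{\Mods}{\mathcal{M}_{Q,d}^{\theta-s}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lra}{\longrightarrow}

\title{The components of fixed loci in quiver moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoskins and Schaffhauser decomposed the fixed locus of a finite group of quiver automorphisms on a moduli space of stable representations into pieces indexed by group cohomology. When the characteristic does not divide the order of any vertex stabiliser, we give a necessary and sufficient numerical criterion for a piece to be non-empty, and so list the connected components. In every characteristic, we obtain a finite decomposition of the fixed scheme, and we find exactly when the original decomposition is always a coproduct, always finite, or always extends to the semistable locus. Over $\CC$, a component need not be stably rational. In characteristic $p$, every projective scheme over $\overline{\FF}_p$ occurs as a union of components.
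\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q=(V,A,h,t)$ be a quiver and $k$ an algebraically closed field of characteristic $p\geq 0$. A dimension vector $d\neq0$ and a stability parameter $\theta$ determine King's moduli spaces $\Mods\subset\Mod$ \cite{King}. A group $\Si$ of covariant automorphisms of $Q$ which preserves $d$ and $\theta$ acts on both spaces. This paper is about the fixed scheme
\[ \cF:=(\Mods)^\Si. \]

The main theorem of Hoskins and Schaffhauser \cite[Theorem 1.1]{HS} writes the set $\cF(k)$ as a disjoint union of images of auxiliary moduli spaces, indexed by group cohomology, and describes the fibres of the maps involved. It also asserts that the union is a coproduct of varieties when the index set is finite, and in particular when $k=\CC$ or $\Si$ is cyclic. It does not say which pieces are non-empty, so it does not determine the components of $\cF$, even over $\CC$.

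We solve the non-emptiness problem, and we replace the conditions on $k$ and $\Si$ by necessary and sufficient ones. Along the way we find that the coproduct assertion needs a correction: it fails for $\Si=\ZZ/p\ZZ$ in every characteristic $p>0$ (Example \ref{ex cyclic}).

\subsection{The decomposition of the fixed locus}

We first put the index set in linear terms. For a subgroup $H\subset\Si$ and a cocycle $c\in Z^2(H,k^\times)$, an \emph{$(H,c)$-space} is a graded vector space $E=\bigoplus_{v\in V} E_v$ with a projective action of $H$, with cocycle $c$, lifting the action on $V$ (Definition \ref{def twisted}). For two such spaces, put
\begin{equation}\label{euler}
\langle E,E'\rangle_H:=\sum_{v\in V/H}\dim\Hom_{H_v}(E_v,E'_v)-\sum_{a\in A/H}\dim\Hom_{H_a}(E_{t(a)},E'_{h(a)}),
\end{equation}
where $H_v$ and $H_a$ are the stabilisers. Each $(\Si,c)$-space $E$ of dimension vector $d$ gives a morphism $f_E:\cM^{rs}_E\to\cF$, and the pieces in \cite{HS} are the images $\cF_E$, which we call \emph{strata}. They are indexed by the spaces $E$ up to \emph{equivalence}, that is, up to isomorphism and rescaling of the operators.

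The first step is to describe the strata and to group them according to the semisimplification $\gr E$. This requires no hypothesis.

\begin{thm}\label{thm strata}
Let $k$ and $\Si$ be arbitrary.
\begin{enumerate}
\item Each non-empty $\cF_E$ is a smooth, irreducible, locally closed subvariety of $\cF$ of dimension $1-\langle E,E\rangle_\Si$. The morphism $f_E:\cM_E^{rs}\to\cF_E$ is a torsor under a finite diagonalisable group scheme $\Gamma_E$, with $\Gamma_E(k)=\{\chi\in\Hom(\Si,k^\times): E\otimes\chi\cong E\}$.
\item There is a finite coproduct decomposition of schemes $\cF=\coprod_E\cC_E$, indexed by the equivalence classes of semisimple spaces $E$ of dimension vector $d$. The underlying set of $\cC_E$ is the union of the $\cF_{E'}$ with $\gr E'$ equivalent to $E$.
\end{enumerate}
\end{thm}

The second step is to decide which strata are non-empty. Call the action \emph{tame} if $p\nmid|\Si_v|$ for all $v\in V$. This always holds if $p=0$, and it allows $p$ to divide $|\Si|$. For a tame action, the $(H,c)$-spaces correspond to the dimension vectors of an explicit quiver $Q_{H,c}$ with Euler form \eqref{euler}. We call an $(H,c)$-space \emph{$\theta$-stable} if $Q_{H,c}$ has a $\theta$-stable representation of the corresponding dimension vector. This is a numerical condition (Remark \ref{rmk schofield}).

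\begin{thm}\label{thm components}
Suppose that the action is tame. The connected components of $\Fred$ are the non-empty strata $\cF_E$. Each is the quotient, by a free action of $\Gamma_E$, of an open subvariety of a moduli space of stable representations of $Q_{\Si,c}$.

For a $(\Si,c)$-space $E$ of dimension vector $d$, the stratum $\cF_E$ is non-empty if and only if
\begin{enumerate}
\item[(a)] $E$ is $\theta$-stable, and
\item[(b)] $\langle D,D\rangle_H>\langle E,E\rangle_\Si$ whenever $E\cong\Ind_H^\Si(D\otimes P)$, where $H\subset\Si$ is a subgroup, $D$ is a $\theta$-stable $(H,b)$-space for some cocycle $b$, and $P$ is an irreducible projective representation of $H$ with cocycle $c|_H\,b^{-1}$ such that $[\Si:H]\dim P>1$.
\end{enumerate}
\end{thm}

It suffices to take one $b$ in each cohomology class, so (b) is a finite list of inequalities. Under a coprimality assumption the list is empty and the components are themselves quiver moduli spaces (Corollary \ref{cor coprime}).

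The last step is to find the exact range of validity of the decomposition.

\begin{thm}\label{thm optimal}
Fix $k$, a finite group $\Si$ and a finite non-empty $\Si$-set $V$. Let $(Q,d,\theta)$ range over all quivers with vertex set $V$ and a faithful covariant $\Si$-action extending that on $V$, with invariant $d$ and $\theta$.
\begin{enumerate}
\item $\Fred$ is the coproduct of the strata for all $(Q,d,\theta)$ if and only if $p\nmid|\Si_v|$ for all $v\in V$.
\item The number of non-empty strata is finite for all $(Q,d,\theta)$ if and only if every $\Si_v$ has cyclic Sylow $p$-subgroups.
\item Every $\Si$-fixed point of the semistable moduli space $\Mod$ is represented by a $(\Si,c)$-equivariant representation for some $c$, for all $(Q,d,\theta)$, if and only if $\Si$ has no subgroup $(\ZZ/\ell\ZZ)^2$ with $\ell\neq p$ prime.
\end{enumerate}
\end{thm}

\subsection{The geometry of the components}

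One might hope that the components are always quiver moduli spaces, as they are for the torus actions in \cite{Weist}. This is false. The finite quotient in Theorem \ref{thm components} cannot be avoided, and without tameness there is no restriction on the projective components beyond their field of definition.

\begin{thm}\label{thm geometry}\leavevmode
\begin{enumerate}
\item Let $k=\CC$ and let $\Si=(\ZZ/2\ZZ)^3$ act freely on the arrows of the quiver with one vertex and eight loops. For $d=8$, some component of $\cF$ has non-zero unramified Brauer group. It is therefore neither stably rational nor stably birational to any moduli space of stable quiver representations.
\item Let $p>0$. A projective $k$-scheme is isomorphic to an open and closed subscheme of $\cF$, for some $(Q,d,\theta,\Si)$, if and only if it can be defined over $\overline{\FF}_p$. One can take $Q$ to be a generalised Kronecker quiver and $\Mods$ to be a Grassmannian of $3$-planes.
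\end{enumerate}
\end{thm}

For cyclic groups, and more generally for groups with a normal $p$-complement, we also determine the connected components without tameness, provided that $Q$ is acyclic and $d$ is $\theta$-coprime (Proposition \ref{prop smith}).

\subsection{Connections with previous work}

The strata and their description by twisted equivariant representations come from \cite{HS}. Over $\CC$, the torsor statement in Theorem \ref{thm strata} is the analogue of a theorem of Beckmann and Oberdieck on Bridgeland moduli spaces \cite[Theorem 1.2]{BO}. For $c=1$ and $p\nmid|\Si|$, the quiver $Q_{\Si,c}$ is that of the skew group algebra, computed by Reiten and Riedtmann \cite{RR} and Demonet \cite{Demonet}. Fixed components were identified with quiver varieties or GIT quotients by Henderson and Licata \cite{HL} for diagram automorphisms, and by Weist \cite{Weist} and Brecan and Franzen \cite{BF} for tori. To our knowledge, the criterion in Theorem \ref{thm components}, the non-tame case of Theorem \ref{thm strata}, and Theorems \ref{thm optimal} and \ref{thm geometry} are new.

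Several proofs use classical ideas. Lemma \ref{lemma clifford} is Clifford's argument \cite{Clifford}; a version for stability conditions appears in \cite{BO2}. Theorem \ref{thm optimal}(2) rests on Higman's theorem \cite{Higman}, and Proposition \ref{prop smith} on Smith theory \cite{Serre}. The field in Theorem \ref{thm geometry}(1) is the centre of a generic crossed product, whose irrationality is due to Saltman \cite{Sa1,Sa2}; our contribution is to realise it in a fixed locus. Encoding projective varieties by small modules goes back to Hille \cite{Hille}, Huisgen-Zimmermann \cite{HZ} and Reineke \cite{Reineke}. In Theorem \ref{thm geometry}(2) we do this inside a permutation module for a finite group.

\subsection{The structure of the paper}

After the preliminaries of \S\ref{sec moduli}, Theorems \ref{thm strata}, \ref{thm components} and \ref{thm optimal} are proved in \S\ref{sec strata}, \S\ref{sec tame} and \S\ref{sec optimal} respectively. Theorem \ref{thm geometry} is proved in \S\ref{sec apps}. The appendix contains the facts on finite groups that we use.

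\subsection*{Notation}
All representations are finite-dimensional, all cocycles are normalised, and all quiver automorphisms are covariant. If $p=0$, Sylow $p$-subgroups are taken to be trivial. We write $k^cH$ for the twisted group algebra.

\section{Moduli spaces of quiver representations}\label{sec moduli}

The group $\G=\G_{Q,d}=\prod_v\mathbf{GL}_{d_v}$ acts on $\rep_{Q,d}=\prod_a\Hom(k^{d_{t(a)}},k^{d_{h(a)}})$ through $\Gbar=\G/\Delta$, where $\Delta\cong\mathbb{G}_m$ is the group of scalars. For a $V$-graded space $W$, put $\theta(W)=\sum_v\theta_v\dim W_v$. Replacing $\theta_v$ by $\theta_v\sum_wd_w-\sum_w\theta_wd_w$ preserves slope stability and $\Si$-invariance, so we assume that $\theta(d)=0$.

A representation $W$ is \emph{semistable} if $\theta(W)=0$ and $\theta(W')\leq0$ for all subrepresentations $W'$. It is \emph{stable} if moreover $W\neq0$ and the inequality is strict for $W'\neq0,W$. The semistable representations form an abelian category of finite length, whose simple objects are the stable ones.

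By \cite{King}, the semistable locus has a good quotient $\Mod$, whose points are the isomorphism classes of polystable representations. If stable representations exist, then $\Mod$ is irreducible of dimension $1-\langle d,d\rangle$, where $\langle-,-\rangle$ is the Euler form of $Q$, and $\Mods$ is open in it. The stabiliser group scheme of a stable point is the unit group of its endomorphism algebra, which is $\Delta$. Hence
\[ \pi:\rep^{\theta-s}_{Q,d}\lra\Mods \]
is a $\Gbar$-torsor \cite[Proposition 0.9 and Corollary 2.5]{MFK}. All torsors are for the fppf topology.

\begin{rmk}\label{rmk schofield}
The existence of stable representations is decided by the Euler form. Write $e'\hookrightarrow e$ if every representation of dimension $e$ has a subrepresentation of dimension $e'$. A stable representation of dimension $e\neq0$ exists if and only if $\theta(e)=0$ and $\theta(e')<0$ for all $e'\hookrightarrow e$ with $e'\neq0,e$. For $e'\leq e$, one has $e'\hookrightarrow e$ if and only if $\langle e'',e-e'\rangle\geq0$ for all $e''\hookrightarrow e'$. This recursion is due to Schofield \cite{Schofield}; see \cite{CB} for arbitrary characteristic.
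\end{rmk}

\section{The strata of the fixed locus}\label{sec strata}

\subsection{Twisted equivariant representations}

We let $\Si$ act on the left on representations, by $\si(W)_{\si v}=W_v$ and $\si(W)_{\si a}=W_a$, and similarly on $\rep_{Q,d}$ and $\G$. This differs from the formulas in \cite{HS} by $\si\mapsto\si^{-1}$, which does not affect the fixed locus.

\begin{defn}\label{def twisted}
Let $H\subset\Si$ be a subgroup and $c\in Z^2(H,k^\times)$. An \emph{$(H,c)$-space} is a $V$-graded vector space $E$ with linear automorphisms $(\ga_\si)_{\si\in H}$ such that
\[ \ga_\si(E_v)=E_{\si v}\quad\text{and}\quad\ga_\si\ga_\tau=c(\si,\tau)\ga_{\si\tau}. \]
An \emph{$(H,c)$-equivariant representation}, or \emph{$(H,c)$-representation}, is such a space with maps $M_a:E_{t(a)}\to E_{h(a)}$ satisfying $\ga_\si M_a=M_{\si a}\ga_\si$. Its \emph{underlying representation} is obtained by forgetting $\ga$. An $(H,c)$-space and an $(H,c')$-space are \emph{equivalent} if some graded isomorphism carries each $\ga_\si$ to a scalar multiple of $\ga'_\si$.
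\end{defn}

Thus $(H,c)$-representations are the modules over the crossed product $kQ*_cH$, and $(H,c)$-spaces are the modules over the finite-dimensional algebra $B_{H,c}=k^V*_cH$. Let $\epsilon$ be the sum of the idempotents of a set of representatives of $V/H$. It generates $B_{H,c}$ as a two-sided ideal, so
\begin{equation}\label{morita}
B_{H,c}\text{ is Morita equivalent to }\epsilon B_{H,c}\epsilon=\prod_{v\in V/H}k^cH_v.
\end{equation}
In particular, $B_{H,c}$ is semisimple for a tame action. Rescaling the $\ga_\si$ changes $c$ by an arbitrary coboundary. Two spaces with the same cocycle are equivalent exactly when one is isomorphic to a twist $E\otimes\chi$ of the other by a character $\chi$ of $H$.

Let $\Arr(E,E')$ be the space of families $M_a:E_{t(a)}\to E'_{h(a)}$ with $\ga'_\si M_a=M_{\si a}\ga_\si$. Such a family amounts to one $H_a$-linear map for each $a\in A/H$. Therefore
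\begin{equation}\label{euler2}
\langle E,E'\rangle_H=\dim\Hom_{B_{H,c}}(E,E')-\dim\Arr(E,E').
\end{equation}
Put $\rep_E=\Arr(E,E)$, and let $\G_E$ be the unit group of $\End_{B_{H,c}}(E)$. Let $\rep_E^{rs}\subset\rep_E$ be the open set on which the underlying representation is stable.

To compare with \cite{HS}, let $\rho_\si$ be the operator on $\bigoplus_v k^{d_v}$ that maps the summand at $v$ identically to the summand at $\si v$. Then $\ga_\si=u_\si\rho_\si$ is a $(\Si,c)$-structure, for $u_\si\in\G(k)$, exactly when $u_\si\,\si(u_\tau)=c(\si,\tau)u_{\si\tau}$. Such a family $u$ is called a modifying family in \cite{HS}, where $\rep_E$ and $\G_E$ are denoted by ${}_u\!\rep_{Q,d}^\Si$ and ${}_u\G^\Si_{Q,d}$. The equivalence classes of spaces of dimension vector $d$ thus form the set $H^1(\Si,\Gbar(k))$. Sorting them by $[c]$, and then by isomorphism class up to characters, gives the indices of \cite[Theorem 1.1]{HS}, where classes $[c]$ with no fixed points are omitted.

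\subsection{The geometry of a stratum}

Let $Z\subset\prod_{\si\in\Si}\Gbar$ be the closed subscheme of $1$-cocycles, with the action $(g\cdot z)_\si=gz_\si\si(g)^{-1}$ of $\Gbar$. Let $Y=\pi^{-1}(\cF)$, and let $M$ be a point of $Y$ with values in any $k$-scheme. As $\pi$ is a torsor, there are unique points $z_\si$ of $\Gbar$ with $z_\si\cdot\si(M)=M$. By uniqueness they form a cocycle, and we obtain a $\Gbar$-equivariant morphism
\[ \zeta:Y\lra Z. \]

\begin{proof}[Proof of Theorem \ref{thm strata}(1)]
Let $u$ be a modifying family defining $E$, with image $\bar u\in Z(k)$. The scheme-theoretic fibre of $\zeta$ over $\bar u$ is $\rep^{rs}_E$. The stabiliser of $\bar u$ is $\bN_E/\Delta$, where $\bN_E\subset\G$ is the subgroup scheme of those $g$ for which
\begin{equation}\label{normaliser}
g\ga_\si g^{-1}=\chi_g(\si)\ga_\si\qquad(\si\in\Si)
\end{equation}
with scalars $\chi_g(\si)$. Each $\chi_g$ is a character. The map $g\mapsto\chi_g$ is a homomorphism to the finite diagonalisable group scheme $\underline{\Hom}(\Si,\mathbb{G}_m)$, with kernel $\G_E$. Its image $\Gamma_E=\bN_E/\G_E$ has the stated $k$-points.

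The orbit $O\cong\G/\bN_E$ of $\bar u$ is locally closed in $Z$. The invariant locally closed subscheme $\zeta^{-1}(O)\subset Y$ descends along $\pi$ to a locally closed subscheme $\cF_E\subset\cF$, whose underlying set is $\pi(\rep_E^{rs})$. The action map
\[ \Gbar\times\rep^{rs}_E\lra\zeta^{-1}(O) \]
is a base change of $\Gbar\to O$, so it is an $\bN_E/\Delta$-torsor. It is also the base change of $\rep_E^{rs}\to\cF_E$ along the $\Gbar$-torsor $\zeta^{-1}(O)\to\cF_E$. By descent, $\rep^{rs}_E\to\cF_E$ is an $\bN_E/\Delta$-torsor.

If $\cF_E$ is non-empty, it is therefore the faithfully flat image of an open subset of a vector space. Hence it is irreducible and regular, and so smooth. Its dimension is $\dim\rep_E-\dim\G_E+1$, which equals $1-\langle E,E\rangle_\Si$ by \eqref{euler2}.

Finally, push the torsor forward along $\bN_E/\Delta\to\Gamma_E$. The result is a $\Gamma_E$-torsor over $\cF_E$, which is a scheme because $\Gamma_E$ is affine. It is the quotient $\cM_E^{rs}:=\rep_E^{rs}/\G_E$, and its projection to $\cF_E$ is the map $f_E$, denoted by ${}_uf_\Si^{rs}$ in \cite{HS}.
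\end{proof}

\subsection{A finite decomposition}

\begin{proof}[Proof of Theorem \ref{thm strata}(2)]
The group $H^2(\Si,k^\times)$ is finite by Lemma \ref{lemma H2}, and each $B_{\Si,c}$ has finitely many semisimple modules of a given dimension. So there are finitely many equivalence classes of semisimple spaces $E$ of dimension vector $d$. For each of them, let $Z_E\subset Z$ be the set of cocycles whose associated space has semisimplification equivalent to $E$. These sets are $\Gbar$-invariant and partition $Z$. It suffices to show that they are closed. They are then also open, and the subschemes $\zeta^{-1}(Z_E)$ descend to the required open and closed subschemes $\cC_E$.

Let $c$ be the cocycle of $E$, and let $U\subset\prod_\si\G$ be the reduced closed subscheme of modifying families with cocycle $c$. The multiplicity of a simple module in a $B_{\Si,c}$-module is the rank of a suitable idempotent of $B_{\Si,c}$, so it is locally constant on $U$. Hence the subset $U_E\subset U$ where the semisimplification is isomorphic to $E$ is closed. Its image in $Z$ is $Z_E$.

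Put $n=\sum_vd_v$. Taking determinants in $\ga_\si\ga_\tau=c(\si,\tau)\ga_{\si\tau}$ and multiplying over $\tau$ gives
\[ \det(\ga_\si)^{|\Si|}=\prod_{\tau\in\Si}c(\si,\tau)^n. \]
So each $\det u_\si$ takes finitely many values on $U$. The restriction of $\G\to\Gbar$ to a fibre of $\det$ is a $\mu_n$-torsor, and so is finite. Therefore $U\to Z$ is finite, and $Z_E$ is closed.
\end{proof}

\begin{ex}\label{ex cyclic}
Let $Q$ have two vertices and a finite set $\Omega$ of arrows from the first to the second. For $d=(r,1)$ and $\theta=(1,-r)$, a representation is stable exactly when the map $k^r\to k^\Omega$ is injective. Thus $\Mods=\Gr(r,k^\Omega)$, and permutations of $\Omega$ act in the natural way.

Now let $p>0$, $r=p$ and $|\Omega|=p+1$, and let $\Si$ be generated by a $p$-cycle. Then $k^\Omega=k\Si\oplus k$. The invariant hyperplanes are the kernels of the forms $(x,y)\mapsto\alpha\varepsilon(x)+\beta y$, where $\varepsilon$ is the augmentation. So $\Fred\cong\mathbb{P}^1$. For $\beta\neq0$, the hyperplane is isomorphic to the indecomposable module $k\Si$. For $\beta=0$, it is $\ker\varepsilon\oplus k$. The non-empty strata are therefore an affine line and a point, and $\Fred$ is not their coproduct. Hence case (ii) of \cite[Theorem 1.1]{HS}, and the closedness of the strata used in its proof, require a hypothesis on the characteristic.
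\end{ex}

\section{The components for a tame action}\label{sec tame}

Throughout this section the action of $\Si$, and hence of each subgroup $H$, is tame.

\subsection{The quiver of equivariant representations}

\begin{defn}
The quiver $Q_{H,c}$ has as its vertices the isomorphism classes of simple $(H,c)$-spaces, and it has $\dim\Arr(L,L')$ arrows from $L$ to $L'$. We give it the stability parameter $L\mapsto\theta(L)$, again denoted by $\theta$.
\end{defn}

By \eqref{morita}, a vertex is a pair consisting of an orbit $Hv$ and a simple $k^cH_v$-module. Every $(H,c)$-space is canonically a sum $E=\bigoplus_LL\otimes X_L$, and then
\[ \rep_E=\bigoplus_{L,L'}\Arr(L,L')\otimes\Hom(X_L,X_{L'}),\qquad\G_E=\prod_L\mathbf{GL}(X_L). \]
A choice of bases of the spaces $\Arr(L,L')$ therefore identifies the category of $(H,c)$-representations with that of representations of $Q_{H,c}$, compatibly with $\theta$. By \eqref{euler2}, the Euler form of $Q_{H,c}$ is $\langle-,-\rangle_H$.

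We transport (semi)stability along this equivalence, so that it is tested on $\ga$-invariant subrepresentations. We write $\cM_E^s\subset\cM^{ss}_E$ for the moduli spaces of $Q_{H,c}$ with dimension vector $(\dim X_L)_L$. An $(H,c)$-representation with stable underlying representation is stable, so $\cM_E^{rs}$ is open in $\cM^s_E$. If $E$ is $\theta$-stable, then $\cM_E^{ss}$ is irreducible of dimension $1-\langle E,E\rangle_H$.

\subsection{Induced representations}

For $c\in Z^2(\Si,k^\times)$, let $\Ind_H^\Si$ be extension of scalars from $kQ*_cH$ to $kQ*_c\Si$, or from $B_{H,c}$ to $B_{\Si,c}$. In both cases $\Ind_H^\Si X=\bigoplus_{\si\in\Si/H}\ga_\si\otimes X$. So induction commutes with forgetting the arrows, and the underlying representation of $\Ind_H^\Si X$ is $\bigoplus_{\si\in\Si/H}\si(X)$. If $X$ is an $(H,b)$-representation and $P$ is a $k^{c/b}H$-module, then $X\otimes P$ is an $(H,c)$-representation.

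Part (1) of the next lemma is also proved in \cite[\S3.4]{HS}.

\begin{lemma}\label{lemma clifford}\leavevmode
\begin{enumerate}
\item An $(H,c)$-representation is semistable if and only if its underlying representation is semistable.
\item Every stable $(\Si,c)$-representation $W$ is isomorphic to some $\Ind_H^\Si(S\otimes P)$, where $S$ is an $(H,b)$-representation with stable underlying representation and $P$ is a simple $k^{c/b}H$-module. The cocycle $b$ can be chosen freely in its cohomology class.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W'$ is a subrepresentation of the underlying representation, then so is $\ga_\si(W')\cong\si(W')$, and it has the same value of $\theta$.

(1) We have $\theta(W'+W'')+\theta(W'\cap W'')=\theta(W')+\theta(W'')$. So there is a unique largest subrepresentation on which $\theta$ attains its maximum. It is $\ga$-invariant, which proves the claim.

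(2) By (1), the underlying representation of $W$ contains a stable subrepresentation $S$. The sum $\sum_\si\ga_\si(S)$ is polystable and $\ga$-invariant, so it equals $W$. Thus the $\ga_\si$ permute the isotypic components of $W$ transitively. Let $H$ be the stabiliser of the isomorphism class of $S$, and let $W_S$ be the $S$-isotypic component. Then $W\cong\Ind_H^\Si W_S$.

Since $\End(S)=k$, any choice of isomorphisms $\si(S)\cong S$ for $\si\in H$, with the identity for $\si=1$, is an $(H,b)$-structure $\delta$ on $S$ for some $b$. Rescaling changes $b$ by any coboundary. The formula $\si\cdot\phi=\ga_\si\phi\,\delta_\si^{-1}$ makes $P=\Hom_Q(S,W)$ a $k^{c/b}H$-module, and evaluation is an isomorphism $S\otimes P\cong W_S$ of $(H,c)$-representations. A proper non-zero submodule $P'\subset P$ would give a proper non-zero subobject $\Ind_H^\Si(S\otimes P')\subset W$ with $\theta=0$. Hence $P$ is simple.
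\end{proof}

\begin{lemma}\label{lemma finite fibres}
Let $E\cong\Ind_H^\Si(D\otimes P)$ be as in Theorem \ref{thm components}(b). Then $X\mapsto\Ind_H^\Si(X\otimes P)$ defines a morphism
\[ j_{D,P}:\cM_D^s\lra\cM_E^{ss} \]
with finite fibres, whose image is disjoint from $\cM_E^{rs}$.
\end{lemma}

\begin{proof}
The construction gives a linear map $\rep_D\to\rep_E$, equivariant for the natural homomorphism $\G_D\to\G_E$. The underlying representation of $\Ind_H^\Si(X\otimes P)$ is
\begin{equation}\label{underlying}
\bigoplus_{\si\in\Si/H}\si(X)^{\oplus\dim P}.
\end{equation}
By Lemma \ref{lemma clifford}(1), the map preserves semistability, so it descends to a morphism $j_{D,P}$. The sum \eqref{underlying} has more than one term, so the image misses $\cM_E^{rs}$.

Fix a point of the image. It determines the stable Jordan--H\"older factors $S_1,\dots,S_r$ of \eqref{underlying}. If $X$ lies in the fibre, then its underlying representation contains some $S_i$. By adjunction there is a non-zero morphism $\Ind_1^HS_i\to X$ of $(H,b)$-representations. The source is semistable by Lemma \ref{lemma clifford}(1), and the target is stable, so this morphism is surjective. Hence $X$ is one of the finitely many Jordan--H\"older factors of $\bigoplus_i\Ind_1^HS_i$.
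\end{proof}

\subsection{The non-emptiness criterion}

\begin{proof}[Proof of Theorem \ref{thm components}]
Every $(\Si,c)$-space is semisimple, so $\cF_E$ and $\cC_E$ have the same underlying set. By Theorem \ref{thm strata}, the non-empty strata are open, closed and irreducible, and $\cF_E=\cM_E^{rs}/\Gamma_E$ with $\cM_E^{rs}$ open in $\cM_E^s$. It remains to prove the criterion.

Suppose that $\cF_E\neq\emptyset$. Then $\cM_E^{rs}$ is non-empty, so (a) holds and $\cM^{rs}_E$ is dense in the irreducible variety $\cM_E^{ss}$. For $(H,b,D,P)$ as in (b), Lemma \ref{lemma finite fibres} gives
\[ 1-\langle D,D\rangle_H=\dim\cM^s_D\leq\dim(\cM_E^{ss}\setminus\cM_E^{rs})<1-\langle E,E\rangle_\Si. \]
So (b) holds.

Conversely, suppose that (a) holds and $\cF_E=\emptyset$. Write a point of $\cM_E^s$ as $\Ind_H^\Si(S\otimes P)$ by Lemma \ref{lemma clifford}(2). Its underlying representation is not stable, so $[\Si:H]\dim P>1$. The $(H,b)$-space $D$ of $S$ is $\theta$-stable. Thus $\cM_E^s$ is covered by the images of the morphisms $j_{D,P}$, with $b$ in a fixed set of representatives of $H^2(H,k^\times)$.

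There are finitely many choices of $H$, of $b$ and of the simple module $P$. There are also finitely many choices of $D$, which is semisimple of bounded dimension. Hence $\dim\cM_D^s\geq\dim\cM_E^s$ for one of them. This says that $\langle D,D\rangle_H\leq\langle E,E\rangle_\Si$, so (b) fails.
\end{proof}

\begin{ex}
Let $p\neq2$, and let $\Si=\ZZ/2\ZZ$ act freely on the arrows of the Kronecker quiver with $2r$ arrows. Take $d=(2,2)$ and $\theta=(1,-1)$, and let $E$ be the regular representation at both vertices. The quiver $Q_{\Si,1}$ has two sources, two sinks and $r$ arrows from each source to each sink. The space $E$ corresponds to $(1,1,1,1)$ and is $\theta$-stable for all $r\geq1$. The only case to test in (b) is $H=1$ and $D=(k,k)$, where the inequality reads $2-2r>4-4r$. So $\cF_E$ is empty for $r=1$, and it is a component of dimension $4r-3$ for $r\geq2$. In particular, (b) does not follow from (a).
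\end{ex}

For an orbit $O\subset V$, put $n_O=\sum_{v\in O}d_v$.

\begin{cor}\label{cor coprime}
If the action is tame and $\gcd_O(n_O)=1$, then
\[ \Fred\cong\coprod_E\cM^s_E, \]
where $E$ runs over the $\theta$-stable $(\Si,1)$-spaces of dimension vector $d$, up to isomorphism and twisting by characters. All these components are stably rational.
\end{cor}

\begin{proof}
Let $E$ be a $(\Si,c)$-space of dimension vector $d$. Taking determinants on $\bigoplus_{v\in O}E_v$ shows that $c^{n_O}$ is a coboundary, and that $\chi_g^{n_O}=1$ in \eqref{normaliser}. So $[c]$ and the group scheme $\Gamma_E$ are trivial. If $E\cong\Ind_H^\Si(D\otimes P)$, then $[\Si:H]\dim P$ divides every $n_O$, and so equals $1$. Hence $\cM_E^{rs}=\cM^s_E$ by Lemma \ref{lemma clifford}(2), and the decomposition follows.

Each $n_O$ is an integer combination of the multiplicities $\dim X_L$, so these are coprime. A product of powers of determinants therefore splits the inclusion $\Delta\subset\G_E$. By Hilbert's Theorem 90, the $\G_E/\Delta$-torsor $\rep_E^{rs}\to\cM_E^s$ is generically trivial. Thus $\cM_E^s\times\G_E$ is birational to $\rep_E\times\Delta$, and $\cM^s_E$ is stably rational.
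\end{proof}

\section{Optimality of the hypotheses}\label{sec optimal}

We drop the tameness assumption. A single quiver will detect all three conditions in Theorem \ref{thm optimal}.

\begin{const}\label{const universal}
Let $Q_V$ have vertex set $V$ and arrow set $\Si\times V\times V\times\{1,2\}$, where $(\si,v,w,i)$ goes from $\si v$ to $\si w$. Left multiplication on the first factor defines a faithful covariant action of $\Si$. Take $\theta=0$, so that stable means simple.

Let $(D,\ga)$ be any non-zero $(H,b)$-space. Choose two generators $X_1,X_2$ of the algebra $\End_k(D)$, with blocks $X_i^{wv}:D_v\to D_w$, and put
\[ M_{(\si,v,w,i)}=\begin{cases}\ga_\si X_i^{wv}\ga_\si^{-1}&\text{if }\si\in H,\\ 0&\text{otherwise.}\end{cases} \]
This is an $(H,b)$-representation of $Q_V$. Its underlying representation is simple, because a graded subspace preserved by the arrows with $\si=1$ is preserved by $X_1$ and $X_2$. For fixed $X_1$ and $X_2$, it depends algebraically on $\ga$. In particular, every stratum for $Q_V$ is non-empty.
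\end{const}

\begin{proof}[Proof of Theorem \ref{thm optimal}]
(1) Sufficiency is part of Theorem \ref{thm components}. Suppose that $p$ divides some $|\Si_v|$. By \eqref{morita}, there is a $(\Si,1)$-space $E$ that is not semisimple. Choose a graded splitting of a composition series, and conjugate $\ga$ by a one-parameter subgroup adapted to it. This gives a family of $(\Si,1)$-structures over $\mathbb{A}^1$, isomorphic to $E$ away from $0$ and to $\gr E$ at $0$. Construction \ref{const universal} turns it into a morphism $\mathbb{A}^1\to\Fred$ whose image meets the two distinct strata $\cF_E$ and $\cF_{\gr E}$. As $\mathbb{A}^1$ is connected, $\Fred$ is not the coproduct of the strata.

(2) Suppose that every $\Si_v$ has cyclic Sylow $p$-subgroups. By \eqref{morita} and Lemma \ref{lemma higman}, for each $c$ there are finitely many $(\Si,c)$-spaces of dimension vector $d$ up to isomorphism. Since $H^2(\Si,k^\times)$ is finite, there are finitely many strata.

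Otherwise, the same two statements give infinitely many non-isomorphic $(\Si,1)$-spaces of some dimension vector $d$. As $\Hom(\Si,k^\times)$ is finite, they lie in infinitely many equivalence classes. For $Q_V$, each class gives a non-empty stratum.

(3) Suppose that $\Si$ has no subgroup $(\ZZ/\ell\ZZ)^2$ with $\ell\neq p$. A fixed point of $\Mod$ is represented by a polystable $W$ with $\si(W)\cong W$ for all $\si$. So $W$ is a direct sum of representations $\bigoplus_{\si\in\Si/H}\si(S)$, where $S$ is stable and $H$ is the stabiliser of its isomorphism class. Since $\End(S)=k$, the representation $S$ has an $(H,b)$-structure for some $b$. By Lemma \ref{lemma H2} we can take $b=1$. The sum over $\Si/H$ then underlies $\Ind_H^\Si S$, so $W$ has a $(\Si,1)$-structure.

Conversely, let $H\subset\Si$ be isomorphic to $(\ZZ/\ell\ZZ)^2$ with $\ell\neq p$, and choose $b\in Z^2(H,k^\times)$ with $[b]\neq1$. Apply Construction \ref{const universal} to the regular modules of $B_{H,1}$ and $B_{H,b}$. We obtain simple representations $S_1$ and $S_2$ of $Q_V$, with an $(H,1)$-structure and an $(H,b)$-structure respectively. Let $W$ be the direct sum of one copy of each isomorphism class among the $\si(S_i)$, for $\si\in\Si$ and $i=1,2$. It has an invariant dimension vector and defines a fixed point of the semistable moduli space.

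Suppose that this point is represented by a $(\Si,c)$-representation. Its operators $\ga_\si$ preserve the socle filtration of the underlying representation, so they induce a $(\Si,c)$-structure on $W$. For $\si\in H$ we have $\ga_\si(S_i)\cong\si(S_i)\cong S_i$. As $W$ is multiplicity-free, $\ga_\si(S_i)=S_i$. So both $S_i$ have $(H,c|_H)$-structures. Two equivariant structures on a simple representation differ by scalars, so their cocycles are cohomologous. This gives $1=[c|_H]=[b]$, a contradiction.
\end{proof}

\section{Further applications and examples}\label{sec apps}

\subsection{Groups with a normal $p$-complement}

We say that $d$ is \emph{$\theta$-coprime} if $\theta(d')\neq0$ for all dimension vectors $d'\leq d$ other than $0$ and $d$. If in addition $Q$ is acyclic, then $\Mods=\Mod$ is projective \cite{King}. The next result applies to all nilpotent groups, and in particular to cyclic ones.

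\begin{prop}\label{prop smith}
Let $p>0$, let $Q$ be acyclic and let $d$ be $\theta$-coprime. Suppose that $\Si$ has a normal subgroup $K$ of order prime to $p$ such that $\Si/K$ is a $p$-group. Then the connected components of $\cF$ are the non-empty $\cC_E$. They correspond bijectively to the $\Si$-invariant components of $(\Mods)^K$.
\end{prop}

\begin{proof}
Let $m$ be the greatest common divisor of the $n_O$ for the $K$-orbits $O$. Choose $d'\leq d$ with orbit sums $n_O/m$. Then $\theta(d')=0$, so $m=1$. By Corollary \ref{cor coprime}, each component $X$ of $(\Mods)^K$ is smooth, projective and stably rational.

The groups $H^i(-,\mathcal{O})$ are birational invariants of smooth projective varieties over a perfect field \cite{CR}. Applying this to $X\times\mathbb{P}^r$ gives $H^i(X,\mathcal{O}_X)=0$ for $i>0$. By the Artin--Schreier sequence, $X$ has the \'etale $\ZZ/p\ZZ$-cohomology of a point. For quasi-projective varieties, this property passes to the fixed locus of a finite $p$-group \cite[Theorem 7.5]{Serre}. So if $X$ is $\Si$-invariant, then $X^{\Si/K}$ is non-empty and connected. The other components contain no $\Si$-fixed point. This proves the bijection.

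Finally, $E'$ and $\gr E'$ have isomorphic restrictions to $K$. So each $\cC_E$ lies in a single stratum for $K$, that is, in one component $X$. Being open and closed in $\cF$, it is empty or has underlying set $X^{\Si/K}$.
\end{proof}

\subsection{An irrational component}

We use two facts about the unramified Brauer group $\mathrm{Br}_{nr}$ over $\CC$, which is a stable birational invariant and vanishes for rational varieties.
\begin{itemize}
\item If $\Lambda$ is a faithful lattice for a finite group $\Gamma$, and $\CC(\Lambda)$ is the fraction field of $\CC[\Lambda]$, then $\mathrm{Br}_{nr}(\CC(\Lambda)^\Gamma)$ contains the group of classes in $H^2(\Gamma,\Lambda)$ that vanish on all abelian subgroups with at most two generators \cite[Theorem 12]{Sa2}.
\item By a theorem of Bogomolov, $\mathrm{Br}_{nr}$ vanishes for the invariant field of a generically free linear representation of a connected linear algebraic group \cite[\S9]{CTS}. In particular, it vanishes for every non-empty moduli space of stable quiver representations.
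\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm geometry}(1)]
Index the loops by $\Si$. Let $E$ be the regular representation, with an eigenbasis $(e_\chi)$ indexed by $\Gamma=\Hom(\Si,\CC^\times)$. A point of $\rep_E$ is determined by the arbitrary matrix $M_1=(x_{\chi\psi})$, through $M_\si=\ga_\si M_1\ga_\si^{-1}$. The average of the $M_\si$ is the diagonal part of $M_1$. If the diagonal entries are distinct, every subrepresentation is therefore a coordinate subspace. If also no entry vanishes, the representation is simple. So $\cF_E$ is non-empty, and it is a component of $\cF$.

The group $\G_E$ is the diagonal torus, and $\bN_E=\G_E\rtimes\Gamma$, where $\Gamma$ permutes the basis by translation. By the proof of Theorem \ref{thm strata}(1), the function field of $\cF_E$ is $\CC(x_{\chi\psi})^{\bN_E}=\CC(\Lambda)^\Gamma$. Here $\Lambda$ is the lattice of $\G_E$-invariant Laurent monomials, which fits into an exact sequence of $\Gamma$-modules
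\[ 0\lra\Lambda\lra\ZZ[\Gamma\times\Gamma]\xrightarrow{(\chi,\psi)\mapsto[\chi]-[\psi]}\ZZ[\Gamma]\lra\ZZ\lra0. \]
The lattice is faithful, since it contains the monomials $x_{\chi\chi}$. The two middle terms are free over $\ZZ[\Gamma]$. So for all subgroups $\Gamma'\subset\Gamma$ there are isomorphisms
\[ H^2(\Gamma',\Lambda)\cong\widehat H^0(\Gamma',\ZZ)=\ZZ/|\Gamma'|\ZZ, \]
compatible with restriction. The non-zero class $4\in\ZZ/8\ZZ$ vanishes on every subgroup with at most two generators, because the order of such a subgroup divides $4$. The two facts above complete the proof.
\end{proof}

\subsection{Projective schemes as fixed loci}

\begin{proof}[Proof of Theorem \ref{thm geometry}(2)]
The scheme $\cF$ is obtained by base change from $\overline{\FF}_p$, and hence so are its open and closed subschemes. Conversely, let $X$ be a non-empty projective scheme over $\FF_q$, where we may assume that $q=p^n\geq5$. After a Veronese embedding, $X$ is cut out scheme-theoretically by quadrics. So there are an $\FF_q$-vector space $R_1$ and a subspace $I\subset\Sym^2R_1$ such that $X$ parametrises the rank one quotients $\lambda$ of $R_1$ for which $\Sym^2\lambda$ vanishes on $I$. Put $R_2=\Sym^2R_1/I$, and write $xy\in R_2$ for the product of $x,y\in R_1$.

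Let $\Omega$ be the finite set $R_1\oplus R_2$, and let $\Si$ be the group of its permutations of the form
\[ (x,z)\longmapsto(rx+x_0,\ sz+xy+z_0),\qquad r,s\in\FF_q^\times,\quad x_0,y\in R_1,\quad z_0\in R_2. \]
Take $\Mods=\Gr(3,k^\Omega)$ as in Example \ref{ex cyclic}. For a $k$-algebra $C$, the set $\cF(C)$ consists of the $\Si$-invariant direct summands $\cS$ of rank $3$ of the module $C^\Omega$ of functions on $\Omega$.

Say that a function $f$ has weight $(i,j)\in(\ZZ/(q-1)\ZZ)^2$ if $f(rx,sz)=r^is^jf(x,z)$. Since $q-1$ is invertible in $k$, the module $\cS$ is the direct sum of its weight spaces, and their ranks are locally constant. Let $\mathcal{X}\subset\cF$ be the open and closed subscheme where the weight spaces $\cS_0,\cS_1,\cS_2$ of weights $(0,0),(1,0),(0,1)$ all have rank one. We show that $\mathcal{X}\cong X_k$.

\smallskip
\textit{Step 1. If $\cS\in\mathcal{X}(C)$, then $\cS_0=C$, and $\cS_i\subset\Hom_{\FF_q}(R_i,C)$ for $i=1,2$.}
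Choose linear coordinates on $R_1$ and $R_2$, and write functions as polynomials of degree less than $q$ in each coordinate. Translating a coordinate $w$ by $\eta\in\FF_q$ sends $f$ to $\sum_{m<q}\eta^m\partial_w^{(m)}f$, where the $\partial_w^{(m)}$ are the Hasse derivatives. The Vandermonde matrix $(\eta^m)$ is invertible, so $\cS$ is preserved by all the $\partial^{(m)}_w$.

Let $0\leq i<n$. The operator $\partial_w^{(p^i)}$ lowers weights by $(p^i,0)$ if $w$ is a coordinate on $R_1$, and by $(0,p^i)$ if $w$ is a coordinate on $R_2$. Since $q\geq5$, we have $1\leq p^i\leq q-3$. So $p^i\not\equiv0,-1$ modulo $q-1$, and $p^i\equiv1$ only for $i=0$. Comparing weights, we see that $\partial_w^{(p^i)}$ kills $\cS_j$, except possibly when $i=0$, $j\in\{1,2\}$ and $w$ is a coordinate on $R_j$. In that case it maps $\cS_j$ into $\cS_0$.

By Lucas' theorem, $\partial_w^{(p^i)}$ sends $w^m$ to $m_iw^{m-p^i}$, where $m_i$ is the $i$-th digit of $m$ in base $p$. A non-zero digit is a unit in $C$, and the images of distinct monomials cannot cancel. Hence $\cS_0$ consists of constants, and as it is a rank one summand it equals $C$. For the same reason, the only non-constant monomials in an element of $\cS_j$ are the coordinates on $R_j$, for $j=1,2$. There is no constant term, because of the weight.

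\smallskip
\textit{Step 2. The identification with $X_k$.}
Let $\cS_i\subset\Hom_{\FF_q}(R_i,C)$ be any rank one summands, for $i=1,2$. Then $\cS=C\oplus\cS_1\oplus\cS_2$ is a summand of $C^\Omega$ that is preserved by translations and scalings. It is $\Si$-invariant exactly when $x\mapsto\mu(xy)$ lies in $\cS_1$ for all $\mu\in\cS_2$ and $y\in R_1$.

Working locally on $\operatorname{Spec}C$, choose generators $\lambda$ of $\cS_1$ and $\mu$ of $\cS_2$, and view them as surjections $R_i\otimes C\to C$. The condition says that $\mu(xy)=\lambda(x)\nu(y)$ for some linear form $\nu$. Choose $x_1\in R_1\otimes C$ with $\lambda(x_1)=1$. If the condition holds, then commutativity of the product gives $\nu(y)=\mu(x_1y)=\lambda(y)\nu(x_1)$, so
\[ \mu(xy)=\nu(x_1)\lambda(x)\lambda(y). \]
As $\mu$ is surjective and the products span $R_2$, the element $\nu(x_1)$ is a unit. Thus $\Sym^2\lambda$ vanishes on $I$ and generates $\cS_2$. Conversely, these two properties imply the condition. Therefore $\cS\mapsto\cS_1$ is a bijection $\mathcal{X}(C)\to X(C)$, natural in $C$.
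\end{proof}

\appendix

\section{Relevant results on finite groups}

Let $H$ be a finite group. Both of the following statements are classical.

\begin{lemma}\label{lemma H2}
The group $H^2(H,k^\times)$ is finite, of order not divisible by $p$. It is non-trivial for $H=(\ZZ/\ell\ZZ)^2$ with $\ell\neq p$ prime, and it is trivial if $H$ has no such subgroup.
\end{lemma}

\begin{proof}
As $k^\times$ is divisible, $H^2(H,k^\times)\cong\Hom(H_2(H,\ZZ),k^\times)$. The group $H_2(H,\ZZ)$ is finite, and it is $\ZZ/\ell\ZZ$ for $H=(\ZZ/\ell\ZZ)^2$. This gives all but the last assertion. The $\ell$-primary part of $H^2(H,k^\times)$ injects into the cohomology of a Sylow $\ell$-subgroup. An $\ell$-group with no subgroup $(\ZZ/\ell\ZZ)^2$ is cyclic or generalised quaternion, and then has $H_2=0$. See \cite[III.10 and VI.9]{Brown}.
\end{proof}

\begin{lemma}[cf.\ \cite{Higman}]\label{lemma higman}
Let $T$ be a Sylow $p$-subgroup of $H$. If $T$ is cyclic, then every $k^cH$ has finitely many isomorphism classes of modules in each dimension. Otherwise $kH$ has infinitely many in dimension $2[H:T]$.
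\end{lemma}

\begin{proof}
By Lemma \ref{lemma H2}, $k^cT\cong kT$. Since $[H:T]$ is invertible in $k$, averaging shows that every $k^cH$-module $N$ is a summand of $\Ind_T^HN$. If $T$ is cyclic, then $kT\cong k[x]/(x^{|T|})$ has finitely many modules in each dimension, and the Krull--Schmidt theorem gives the first claim.

If $T$ is not cyclic, it surjects onto $(\ZZ/p\ZZ)^2$. Fix a non-zero nilpotent $2\times2$ matrix $J$, and let the two generators act by $1+J$ and $1+\lambda J$. For $\lambda\in k$, this gives pairwise non-isomorphic $kT$-modules $N_\lambda$. Each $N_\lambda$ is a summand of the restriction of $\Ind_T^HN_\lambda$. By the Krull--Schmidt theorem, these induced modules fall into infinitely many isomorphism classes.
\end{proof}

\end{document}
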